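\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\e}{\epsilon}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

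\title[Dirac operators similar to self-adjoint operators]
{Dirac operators on coadjoint orbits that are similar to self-adjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dirac operator, coadjoint orbit, torsion, similarity, X-ray transform}

\begin{abstract}
The Dirac operator of a metric connection is formally self-adjoint exactly when the trace of the torsion vanishes. We ask when it is self-adjoint for some equivalent inner product. For the K\"ahler metric of any coadjoint orbit of a compact Lie group that has no two-sphere factor, and for any connection, invariant or not, we show that this happens if and only if the trace of the torsion is an exact one-form. For simply laced groups the same holds for every invariant metric. The criterion fails on every orbit that has a two-sphere factor.

The main step is to prove that on these orbits a one-form whose integrals along geodesics grow slowly must be exact.
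\end{abstract}

\maketitle

\section*{Introduction}

The construction of spinors from a complex structure often leads to connections with torsion, and their Dirac operators need not be symmetric. Rieffel met this difficulty in his work on matrix algebras that converge to coadjoint orbits \cite{Rf1,Rf2}. In theorem 6.1 of \cite{Rf1} he proved that the Dirac operator $D$ of an invariant Hermitian connection $\nabla$ on a compact almost-Hermitian space $G/K$ is formally self-adjoint exactly when the one-form $\tau(U)=\operatorname{trace}T_\nabla(U,\cdot)$ vanishes. For spin manifolds the criterion is due to Ikeda \cite{Ik} and, without homogeneity, to Friedrich and Sulanke \cite{FS}. (See also \cite{PS}.)

This criterion refers to one particular inner product. But the usual consequences of self-adjointness, such as real spectrum, unconditional eigenspinor expansions and a bounded functional calculus, require only that $D$ be \emph{similar} to a self-adjoint operator. This means that $RDR^{-1}$ is self-adjoint for some bounded invertible $R$, which need not be local or commute with $G$. The purpose of this paper is to find the criterion for that weaker property.

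Our main result is Theorem~\ref{main}. Let $G/K$ be a coadjoint orbit that has no factor $S^2$. Give it its K\"ahler metric or, if $G$ is simply laced, any invariant metric. Let $\nabla$ be an arbitrary metric connection. Then \emph{$D$ is similar to a self-adjoint operator if and only if $\tau$ is exact}. When $\tau$ is not exact, even the estimate $\log\|e^{itD}\|=o(\sqrt t)$ fails. The hypothesis on $S^2$ cannot be dropped for any orbit (Proposition~\ref{sphere}). In the setting of \cite{Rf1}, that of invariant connections on arbitrary $G/K$, a much shorter argument shows that $\tau\neq0$ forces exponential growth of $e^{itD}$ (Theorem~\ref{invariant}). So Rieffel's condition remains necessary whatever equivalent inner product is used.

That exactness suffices is elementary. Agricola and Kraus \cite{AK} showed that exact vectorial torsion does not change the Dirac spectrum. The closest earlier converse that we know is Krej\v ci\v r\'\i k's theorem \cite{Kr} for the operators $-i\,d/dx-a(x)$ on a circle, whose spectrum can be computed. Our converse rests on a theorem of integral geometry, Theorem~\ref{xray}: a one-form whose integrals along geodesics grow slowly is exact. One-forms with zero integrals over closed geodesics were shown to be exact by Michel \cite{Mi} for real projective spaces and flat tori, and by Gasqui and Goldschmidt \cite{GG} for $\bC P^n$, $n\ge2$, and various other symmetric spaces. For functions on groups with bi-invariant metrics see \cite{Il}. Most coadjoint orbits are not symmetric, and no formula for all of their geodesics is available. We borrow from the case of $\bC P^n$ the idea of restricting to real forms, which goes back to a remark of Demailly (see \cite{EG}). What then has to be added is an analysis of the orbits of the groups of rank two.

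We leave open the non-K\"ahler invariant metrics for groups that are not simply laced. Proposition~\ref{cp3} shows that Theorem~\ref{xray} is false for some of them.

In Section~\ref{s1} we bound $\|e^{itD}\|$ from below by integrals of $\tau$ along geodesics. In Section~\ref{s2} we reduce the resulting problem to rank two. Sections~\ref{s3} and \ref{s4} treat the free rigid body and $SU(3)$. Section~\ref{s5} studies resonant perturbations of geodesics, which we apply to $SO(5)$ and $G_2$ in Sections~\ref{s6} and \ref{s7}. Section~\ref{s8} contains the main theorem and the counterexamples.

\section{The group generated by a Dirac operator}\label{s1}

Let $\nabla$ be a metric connection on a closed Riemannian manifold. We identify vectors with covectors. Consider a Hermitian bundle with a skew-adjoint Clifford action $\kappa$, where $\kappa(X)^2=-|X|^2$, and with a unitary connection $\nabla^{\mathcal S}$ that satisfies the Leibniz rule for $\kappa$ and $\nabla$. We call $D=\sum\kappa(e_j)\nabla^{\mathcal S}_{e_j}$, with domain the Sobolev space $H^1$, a \emph{Dirac operator for $\nabla$}. This includes the operators of \cite{Rf1}, for all twisting characters.

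Comparison with the Levi--Civita connection gives
$\sum g(\nabla_{e_j}U,e_j)=\operatorname{div}U-\tau(U)$.
If $g(U,\cdot)=\langle\psi,\kappa(\cdot)\varphi\rangle$, the left side is $\langle\psi,D\varphi\rangle-\langle D\psi,\varphi\rangle$. On integrating we obtain the known formula
\begin{equation}\label{DA}
D=A-\tfrac12\kappa(\tau),\qquad A=A^*.
\end{equation}
So $D$ generates a group $e^{itD}$. The next estimate adapts a standard propagation argument for damped waves; compare \cite{Le}.

\begin{proposition}\label{growth}
For every geodesic segment $c$ of length $t$,
\[
\exp\Big(\tfrac12\Big|\int_c\tau\Big|\Big)\le\|e^{itD}\|\le\exp\big(\tfrac12t\|\tau\|_\infty\big).
\]
\end{proposition}

\begin{proof}
The upper bound follows from \eqref{DA}. Let $\Pi$ be the spectral projection of $A$ for $[0,\infty)$. By \cite{Se}, $|A|$ and $\Pi$ are classical pseudodifferential operators, with principal symbols $|\xi|$ and $p=\frac12(1+i\kappa(\xi)/|\xi|)$. Set $B=-\frac12\kappa(\tau)$ and
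\[
E=\Pi+\tfrac12(1-\Pi)B\Pi(1+|A|)^{-1}.
\]
Because $|A|$ has scalar principal symbol, $DE-E|A|-\Pi B\Pi$ has order $-1$. The Clifford relations give $ipBp=-\frac12\tau(\xi)p$ for $|\xi|=1$.

Let $\mathcal X$ be the geodesic vector field on the unit sphere bundle, and solve $\partial_sf_s+\mathcal Xf_s=\frac12\tau(\xi)f_s$ with $f_t=1$. Choose a smooth family $C_s$ of operators of order $0$ with scalar principal symbols $f_s$. Then $E\dot C_s+iDEC_s-iEC_s|A|$ has order $-1$. Hence $e^{isD}EC_se^{-is|A|}$ has compact derivative, and $e^{itD}E-EC_0e^{it|A|}$ is compact. The norm modulo compact operators of an operator of order $0$ is the supremum norm of its principal symbol. Thus $\|e^{itD}\|\ge\sup f_0$. Finally, $f_0(\dot c(0))=\exp(-\frac12\int_c\tau)$, and we may reverse $c$.
\end{proof}

\section{Slow one-forms on $G/K$}\label{s2}

\begin{definition}
For a smooth one-form $\theta$, possibly vector-valued, let $I(\ell)$ be the supremum of $\|\int_c\theta\|$ over the geodesic segments $c$ of length at most $\ell$. We say that $\theta$ is \emph{slow} if $I(\ell)=o(\ell)$, and \emph{very slow} if $I(\ell)=o(\sqrt\ell)$, as $\ell\to\infty$.
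\end{definition}

A slow form has integral zero over every closed geodesic. We will use two theorems of Funk \cite[section 3.4]{Gr}. A continuous function on $S^2$ is odd if its integrals over all great circles vanish, and it is even if its integrals over all hemispheres vanish.

Let $G$ be a compact connected Lie group with an invariant inner product on $\fg$. Let $K$ be a closed subgroup and $\fm=\fk^\perp$. An invariant metric on $G/K$ is given by a positive $K$-equivariant operator $S$ on $\fm$. Its geodesics are the curves $x(t)K$ that satisfy Euler's equation
\begin{equation}\label{euler}
\Omega=x^{-1}\dot x\in\fm,\qquad M=S\Omega,\qquad \dot M=[M,\Omega].
\end{equation}
The momentum $\mu=\Ad_xM$ is constant.

Let $(V,\pi)$ be a finite-dimensional unitary representation of $G$. An \emph{equivariant form} is a $K$-equivariant linear map $\phi:\fg\to V$ that vanishes on $\fk$. We view it as the $V$-valued one-form $\pi(x)\phi(x^{-1}dx)$ on $G/K$. Its exterior derivative corresponds to
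\[
F(X,Y)=\pi(X)\phi(Y)-\pi(Y)\phi(X)-\phi([X,Y]),
\]
and $F(\fk,\fg)=0$. We extend $\phi$ and $F$ complex-linearly.

\emph{To show that all slow (or very slow) forms are closed, it suffices to treat equivariant forms.} Indeed, a scalar form $\theta$ defines a map $\phi$ into the right regular representation by $\phi(X)(y)=\theta(\frac d{dt}\big|_0\,ye^{tX}K)$. The integral of $\phi$ along $c$ is the function $y\mapsto\int_{yc}\theta$, and we can project onto the irreducible summands of $L^2(G)$.

Subtracting $\pi(\cdot)v$ from $\phi$ leaves $F$ unchanged, and changes $\int\pi(x)\phi(\Omega)\,dt$ by at most $2\|v\|$. If $\phi$ is slow, then the geodesics $e^{tY}K$ show that
\begin{equation}\label{hom}
\phi(Y)\in\pi(Y)V\qquad\text{whenever $Y\in\fm$ and $[SY,Y]=0$.}
\end{equation}
The next lemma is an algebraic form of Michel's theorem for tori and $\bR P^3$.

\begin{lemma}\label{round}
Let $V$ be a representation of a torus or of $SO(3)$. Let $\psi$ be a linear map from the Lie algebra to $V$, with $\psi(Y)\in\pi(Y)V$ for all $Y$. Then $\psi=\pi(\cdot)v$ for some $v\in V$.
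\end{lemma}

\begin{proof}
For a torus, the component of $\psi$ of weight $\lambda$ vanishes on $\ker\lambda$, which suffices. For $SO(3)$ we can take for $V$ the space $V_l$ of harmonic polynomials of degree $l$. Elements of $\pi(Y)V$ vanish at the point $Y$, so $\psi$ lies in the kernel of multiplication on $V_1\otimes V_l$. For $l=0$ this kernel is zero. For $l\ge1$ the image is $V_{l+1}\oplus|Y|^2V_{l-1}$, so the kernel has dimension $2l+1$ and consists of the maps $\pi(\cdot)v$.
\end{proof}

For a coadjoint orbit we may take $G$ semisimple, with $K$ the centralizer of an element $Z$ of the Lie algebra $\ft$ of a maximal torus $T$. The orbit is simply connected. It is the product of orbits of the simple factors of $G$, which we call its \emph{factors}. The center of $G$ fixes $\phi(\fg)$, so we may replace $G$ by any locally isomorphic group.

Choose a Chevalley basis $E_\alpha,H_\alpha$ for which $X_\alpha=E_\alpha-E_{-\alpha}\in\fg$. Let $\fm_\alpha=\fg\cap(\bC E_\alpha+\bC E_{-\alpha})$, and let $SU(2)_\alpha$ be the subgroup it generates. The $X_\alpha$ span a subalgebra $\fh$, the fixed algebra of the Chevalley involution $\sigma$. The operator $S$ is scalar on each $\fm_\alpha\subseteq\fm$. The invariant K\"ahler metrics are those for which these scalars are $|\alpha(Z)|$, for some $Z$ with centralizer $K$; compare \cite[proposition 1.4]{Rf1}.

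\begin{lemma}\label{diag}
Let $\alpha$ be a root of a simple factor of rank at least $2$. If $F(X_\alpha,X_\beta)=0$ for all roots $\beta$, then $F(\fm_\alpha,\fg)=0$.
\end{lemma}

\begin{proof}
For $\beta\ne\pm\alpha$ the torus rotates $\fm_\alpha$ and $\fm_\beta$ independently, so $F(\fm_\alpha,\fm_\beta)=0$. Set $f=F(E_\alpha,E_{-\alpha})$. The identity $dF(E_\beta,E_\alpha,E_{-\alpha})=0$ now reads $\pi(E_\beta)f=0$. These $E_\beta$ generate $\fg_\bC$, so $f$ is $G$-invariant. But $f\in\pi(\fg)V$, so $f=0$.
\end{proof}

The roots that lie in the plane spanned by two roots generate a semisimple subgroup $L$ of rank two. By \eqref{euler} its coadjoint orbit $L/(L\cap K)$ is totally geodesic, and it is K\"ahler if $G/K$ is. Slow and very slow forms restrict to forms of the same kind.

\begin{proposition}\label{reduce}
Let $\phi$ be a slow equivariant form on a coadjoint orbit with no factor $S^2$. If $F$ vanishes on $\fh\cap\fl$ for each simple $L$ as above, then $F=0$.
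\end{proposition}

\begin{proof}
Let $X_\alpha,X_\beta\in\fm$ be independent. If the corresponding $L$ is not simple, they commute, and $F(X_\alpha,X_\beta)=0$ by \eqref{hom} and Lemma~\ref{round}. So $F$ vanishes on $\fh$. The simple factors of rank one lie in $K$, and Lemma~\ref{diag} applies to the others.
\end{proof}

\section{The free rigid body}\label{s3}

Identify $\so(3)$ with $(\bR^3,\times)$, and let $\Gamma$ be the group of diagonal matrices in $SO(3)$. We give $SO(3)/\Gamma$ the metric for which $S^{-1}=A=\diag(a_1,a_2,a_3)$, with $0<a_1<a_2<a_3$. We allow $M$, $x$ and the time to be complex. The first integrals are $C=M\cdot M$ and $H=M\cdot AM$. Let $E_{c,h}=\{C=c,\ H=h\}\subset\bC^3$.

We recall some classical facts \cite[chapter VI]{Wh}. The curves $E_{0,1}$ and $E_{1,h}$, $h\ne a_i$, are smooth elliptic quartics with their four points at infinity removed. They are parametrized by the time, through Jacobi functions with simple poles, and $\Gamma$ acts on them by half-periods. Write $M=(\rho\cos\chi,\rho\sin\chi,M_3)$, and set $s=a_1\cos^2\chi+a_2\sin^2\chi$ and $n=(-\sin\chi,\cos\chi,0)$. On $E_{c,h}$ a direct calculation gives
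\[
\rho^2=\frac{ca_3-h}{a_3-s},\quad M_3^2=\frac{h-cs}{a_3-s},\quad
\dot\chi=(s-a_3)M_3,\quad \frac d{dt}(xn)=s\,\mu\times xn .
\]
An element $x$ is determined by $xM$ and $xn$. So continuation along a closed path in $E_{c,h}$ on which $n$ closes up replaces $x$ by $e^{\omega\mu}x$, where
\begin{equation}\label{prec}
\omega=\int s\,dt=\pm\int\frac{s\,d\chi}{\sqrt{(h-cs)(a_3-s)}} .
\end{equation}

Let $V=V_l$. For $V$-valued functions of $M$ set $\cD W=\dot W+\pi(AM)W$, so that $\frac d{dt}\pi(x)W=\pi(x)\cD W$. Then $\cD$ commutes with $C$, $H$ and $\pi(M)$. Let $\zeta(M)\in V$ represent evaluation at $M$ for the invariant bilinear form on $V$. This is an equivariant homogeneous polynomial of degree $l$. It spans $\ker\pi(M)$ for each $M\ne0$, and $\cD\zeta=0$.

\begin{lemma}\label{unique}
Let $E$ be $E_{0,1}$ or $E_{1,h}$, $h\in\bC$. Every holomorphic solution of $\cD W=0$ on $E$ is a constant multiple of $\zeta$.
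\end{lemma}

\begin{proof}
Since $E$ is connected, it suffices to show that $\pi(M)W=0$. Let $E$ be smooth. Along a closed path the constant vector $\pi(x)W$ is fixed by $e^{\omega\mu}$. It is therefore killed by $\pi(\mu)$ if $c=0$ and $\omega\ne0$, or if $c=1$ and $\omega\notin\bR$. We need only one such path.

For $E_{0,1}$, and for $E_{1,h}$ with $h\notin[a_1,\infty)$, let $\chi$ run from $0$ to $2\pi$. The square root in \eqref{prec} stays positive in the first case, and stays in the open upper half-plane in the second. Since $s>0$, this path works. For $a_1<h<a_2$, let $\chi$ go back and forth across a maximal interval on which $s\ge h$, with opposite signs of $M_3$. Then $\omega$ is imaginary and nonzero. For $h>a_2$, $h\ne a_3$, use the same two kinds of path around the first axis instead of the third.

Finally, $E_{1,a_i}$ consists of two conics through $\pm e_i$. On each of them $M_i=\tanh\lambda t$ for some $\lambda\neq0$, and the other coordinates are multiples of $1/\cosh\lambda t$. Let $t=rw$ with $r$ real, where $\operatorname{Im}w\ne0$ and $\operatorname{Re}\lambda w\ne0$. Then $M\to\pm e_i$ and $AM-a_iM\to0$ as $|r|\to\infty$. If the component $W_m$ of $W$ in $\ker(\pi(M)-im)$ is nonzero, then $\frac d{dr}\log\|W_m\|\to ma_i\operatorname{Im}w$ at both ends. As $W_m$ is bounded, $m=0$.
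\end{proof}

\begin{proposition}\label{top}
Every slow equivariant form $\phi$ on $SO(3)/\Gamma$ equals $\pi(\cdot)v$ for some $v$.
\end{proposition}

\begin{proof}
We can assume that $V=V_l$. Set $\psi(M)=\phi(AM)$. We must find a constant solution of $\cD W=\psi$. On the quadric $C=1$ write $\psi=\psi'+f\zeta$ with $\psi'(M)\in\pi(M)V$. Both $\psi'$ and $f$ are polynomials, and $f$ is $\Gamma$-invariant.

We first treat $\psi'$. For $a_2<h<a_3$ let $t_0$ be the time in which $\chi$ changes by $\pi$ along a real trajectory in $E=E_{1,h}$. Then $x(t+t_0)=e^{\omega\mu}x(t)\diag(-1,-1,1)$, where $\omega$ is the integral \eqref{prec} over $[0,\pi]$. As $h\downarrow a_2$ we have $\omega\to\infty$, so $\omega\in2\pi\bZ$ for infinitely many $h$. Fix such an $h$.

The quotient $E/\Gamma$ is a torus with one puncture. Its fundamental group is generated by the real half-period $t_0$ and one other loop. It acts by affine maps on the local solutions of $\cD u=\psi'$ with $u\in\pi(M)V$. The first generator acts trivially, since the geodesic is closed and so the integral of $\phi$ over it vanishes. By Lemma~\ref{unique} the linear part of the second generator therefore fixes no nonzero vector. So the action has a fixed point, which is a holomorphic solution $u$ on $E$.

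At a puncture the equation has a regular singularity, so $u$ is meromorphic. The residue $R$ of $M$ satisfies $AR\times R=R$, so $\pi(AR)$ has eigenvalues $-l,\dots,l$. Thus the poles of $u$ have order at most $\max(l,\deg\psi')$. A smooth complete intersection is projectively normal. Hence the equation
\[
\cD U-\psi'=(C-1)U_1+(H-h)U_2
\]
has a solution in polynomials whose degrees are bounded independently of $h$. This is a finite linear system with coefficients in $\bC[h]$. It is solvable for infinitely many $h$, and so over $\bC(h)$. Clear denominators and substitute $H$ for $h$. We obtain polynomials $W$ and $q\neq0$ with $\cD W=q(H)\psi'$ on $C=1$.

Next we treat $f$. With $p=M_3^2$, the $\Gamma$-invariant polynomials on $C=1$ form the ring $\bC[H,p]+\bC[H,p]\dot p$, and $\dot p^2$ is a cubic in $p$ with constant leading coefficient. On subtracting derivatives of $H^jp^k$ and $H^jp^k\dot p$ we get $f=\dot f_1+c_0(H)+c_1(H)p$, with $f_1,c_0,c_1$ polynomials. Since $\phi$ is slow, $f$ has mean zero on each real trajectory. As $h\downarrow a_2$, the integral $\int_0^{t_0}p\,dt$ has a positive limit, while $t_0$ is comparable to $|\log(h-a_2)|$. So the mean of $p$ is not a rational function of $h$, and $c_0=c_1=0$. Thus $f\zeta=\cD(f_1\zeta)$.

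Add the two solutions, take the even part, and make it homogeneous by means of powers of $C$. We obtain an identity $\cD W=Q(C,H)\psi$ on $\bC^3$, where $Q\ne0$ and $W$ are homogeneous of degrees $d$ and $2d$. Suppose that $d>0$, and let $cH-hC$ be a factor of $Q$, with $c=1$ or $(c,h)=(0,1)$. By Lemma~\ref{unique}, $W=k\zeta$ on $E_{c,h}$. If $k\ne0$, then $l$ is even because $E_{c,h}=-E_{c,h}$, and $l\le2d$ because $E_{c,h}$ is unbounded. In that case subtract $kC^{d-l/2}\zeta$ from $W$, or $kH^{d-l/2}\zeta$ if $c=0$. Now $W$ vanishes on the cone $cH=hC$, so we can cancel the factor $cH-hC$. By induction we reach $d=0$.
\end{proof}

\section{The coadjoint orbits of $SU(3)$}\label{s4}

\begin{proposition}\label{A2}
For any invariant metric on a coadjoint orbit of $SU(3)$, every slow form is closed.
\end{proposition}

\begin{proof}
By Proposition~\ref{reduce} we need only show that $F=0$ on $\fh=\so(3)$. In $\bC P^2$ the orbit of $SO(3)$ is a totally geodesic $\bR P^2$. On its double cover $d\phi=f\,dA$, where $f$ is odd and has integral zero over every hemisphere. So $f=0$. If $K=T$ and $S$ has three distinct eigenvalues, Proposition~\ref{top} applies.

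There remains the case in which $S^{-1}$ is $1$ on $\fp=\fm_{13}+\fm_{23}$ and is $1+\e>0$ on $\fm_{12}$. Let $X=X_{12}$. For $M=sX+\xi$ with $\xi\in\fp$, the curve $x=e^{tM}e^{t\e sX}$ solves \eqref{euler}. On $\bR X+\fp$ write $\phi S^{-1}=\sum\psi_n$, where $e^{rX}$ acts on $\psi_n\in\operatorname{Hom}(\bR X+\fp,V)$ by $e^{2inr}$. Then
\[
\pi(x)\phi(\Omega)=\sum_ne^{tB_n}\psi_n(M),\qquad B_n=\pi(M)+2in\e s .
\]
Conjugating $M$ by $e^{rX}$ and taking Fourier coefficients in $r$ separates the terms. So for a constant $k$,
\begin{equation}\label{sep}
\Big\|\int_0^te^{t'B_n}\psi_n(M)\,dt'\Big\|\le I(k|M|t).
\end{equation}
It suffices to find $v_n$ with $\pi(X)v_n=2inv_n$ and $\psi_n(M)=B_nv_n$ for $M\in\so(3)$, since then $B_nv_n=\pi(S^{-1}M)v_n$. If $n\e=0$, this follows from \eqref{sep} and Lemma~\ref{round}. So assume that $n\e\ne0$.

Take $s=1$. After a conjugation in $SU(2)_{12}$ we have $X=iH$, where $H=\diag(1,-1,0)$, and
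\[
M=i(H+z_1E_{13}+\bar z_1E_{31}+z_2E_{23}+\bar z_2E_{32}).
\]
Now $\psi_n$ has weight $(n,-n,0)$ for the diagonal torus. Let $iy_1,iy_2,iy_3$ be the eigenvalues of $M$. Then
\[
2|z_1|^2=-\prod(1-y_j),\qquad 2|z_2|^2=-\prod(1+y_j).
\]
For $z_1z_2\ne0$, the point $y$ ranges over the part $U$ of the plane $\sum y_j=0$ in which one coordinate is above $1$, one is in $(-1,1)$, and one is below $-1$. The eigenvalues of $B_n$ are $i(\lambda(y)+2n\e)$, for $\lambda$ a weight of $V$. Set $u=B_n^{-1}\psi_n(M)$. By \eqref{sep}, applied in each eigenspace, $\|u\|$ is at most a constant times $I(\pi k|M|\,\|B_n^{-1}\|)$. Consequently
\begin{equation}\label{est}
\begin{aligned}
u&=o(1/\delta)&&\text{on a generic segment in $U$, at distance $\delta$ from its end in $\bar U$,}\\
u&=o(|z|)&&\text{on a generic ray in $U$.}
\end{aligned}
\end{equation}

By equivariance, each weight component of $u$ is a monomial in $z,\bar z$ times a symmetric rational function of $y$. The poles of the latter lie on lines that miss $0$, and by \eqref{est} these lines miss $U$. We claim that such a line has the form $y_j=\pm1$. A line $y_j=c$ meets $U$ far out if $|c|<1$, and at a permutation of $(c,0,-c)$ if $|c|>1$. On a line with no constant coordinate the median of the $y_j$ takes every real value. So there is a segment along which it passes from $1$ to $-1$ through $(-1,1)$. If this segment misses $U$, its ends are permutations of $(1,1,-2)$ and $(-1,-1,2)$. Its midpoint is then $0$ or a permutation of $(\frac32,0,-\frac32)\in U$. This proves the claim.

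Thus $u$ is a Laurent polynomial in $z,\bar z$. Write $u=\sum|z_1|^p|z_2|^qu^{p,q}$, where $u^{p,q}$ depends only on the phases and has parities $(-1)^p$ in $z_1$ and $(-1)^q$ in $z_2$. We apply \eqref{est} four times. At the edges of $U$ one $|z_j|$ is of order $\delta^{1/2}$ while the limit of the other ranges over an interval, so $p,q\ge-1$. Along rays the limit of $|z_1/z_2|$ ranges over an interval, so $p+q\le0$. At $(1,0,-1)$ both $|z_j|$ are of order $\delta^{1/2}$, so $u^{-1,-1}=0$. At $(1,1,-2)$ we have $|z_1|$ of order $\delta$ and $|z_2|\to\sqrt2$, so $u^{-1,0}+\sqrt2u^{-1,1}=0$. Both terms vanish by parity, and likewise $u^{0,-1}=u^{1,-1}=0$. Hence
\[
u=\sum u_{jk}\,(z_1/\bar z_1)^j(z_2/\bar z_2)^k,
\]
where $u_{jk}\in V$ has weight $(n+2j,\,-n+2k,\,-2j-2k)$.

Suppose that $u_{jk}\ne0$ with $(j,k)\ne(0,0)$, and compare degrees in $|z_1|,|z_2|$ in $B_nu=\psi_n(M)$. Degree $(0,0)$ gives $(\pi(H)+2n\e)u_{jk}=0$, that is,
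\[
k-j=n(1+\e).
\]
In particular $k$ determines $j$. Degree $(1,0)$ shows that $\pi(z_1E_{13}+\bar z_1E_{31})u$ is independent of $z_2$. So if $k\ne0$, then $E_{13}$ and $E_{31}$ kill $u_{jk}$, and $n+4j+2k=0$. Likewise $-n+2j+4k=0$ if $j\ne0$. If $jk\ne0$ these equations give $\e=0$, and if $jk=0$ they give $1+\e=-\frac12$. Both are excluded. So $u$ is constant, and we take $v_n=u_{00}$.
\end{proof}

\section{Resonances}\label{s5}

In this section $G$ is $SO(5)$ or $G_2$, and $K=T$. Then $\fh$ is $\so(3)\oplus\bR$ or $\so(3)\oplus\so(3)$. Two commuting elements $X_\alpha,X_\beta$ span a Cartan subalgebra $\fa$ of $\fh$. The other $X_\gamma$ span its complement $\fq$, and $[\fa,\fq]\subseteq\fq$ and $[\fq,\fq]\subseteq\fa$. Let $\phi$ be a slow equivariant form. By \eqref{hom} and Lemma~\ref{round} there is a $v$ such that $\phi'=\phi-\pi(\cdot)v$ vanishes on $\fa$.

Let $P^Y_\nu$ be the projection onto the $i\nu$-eigenspace of $\pi(Y)$, and for $\lambda\in\fa^*$ let $P_\lambda$ be the projection onto the space where $\fa$ acts by $i\lambda$. At $Y\in\fa$ the linearization of \eqref{euler} on $\fq$ is
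\[
L_Y\eta=S^{-1}([SY,\eta]-[Y,S\eta]).
\]

\begin{lemma}\label{res}
Suppose that $\ad(SY)$ is invertible on $\fq$, and that $L_Y\eta=-i\nu\eta$ with $\nu\in\bR$ and $\eta\in\fq_\bC$.
\begin{enumerate}
\item[(a)] If $\dim\fq=2$, if $\lambda(Y)=\nu\ne0$, and if $\det L-\lambda^2$ changes sign at $Y$ along a line in $\fa$, then $P_\lambda\phi'(\eta)=0$.
\item[(b)] If $\phi$ is very slow and $L_Y$ is diagonalizable, then $P^Y_\nu\phi'(\eta)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $SY$ the adjoint orbit of $SY$ in $\fh$ is a graph over its tangent space $\fq$. On it $\Omega=Y+w+O(|w|^2)$, with $w\in\fq$ and the remainder in $\fa$. So \eqref{euler} becomes $\dot w=L_Yw+O(|w|^3)$.

(a) Fix $w_0\in\fq$, and let $Y'$ be near $Y$. Since $\det L_{Y'}>0$, the energy has a nondegenerate extremum at $SY'$ on the two-dimensional orbit of $SY'$. So for small $\e$ the solution with $w(0)=\e w_0$ is periodic. Its period $p$ is continuous in $(Y',\e)$, with value $2\pi/\sqrt{\det L_{Y'}}$ at $\e=0$. Choose $x(0)\in\exp\fh$ continuously, equal to $1$ at $\e=0$, so that $\mu=SY'$. Then $x(t+p)=e^{pY''}x(t)$, where $Y''\in\fa$ is continuous and equals $Y'$ at $\e=0$.

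By the intermediate value theorem we can choose $Y'\to Y$ as $\e\to0$ so that $p\lambda(Y'')=\pm2\pi$. Then $P_\lambda\pi(x)\phi'(w)$ has period $p$, and its integral over a period vanishes because $\phi$ is slow. Divide by $\e$ and let $\e\to0$. We find that $e^{i\nu t}P_\lambda\phi'(e^{tL_Y}w_0)$ has mean zero. By linearity we may take $w_0=\eta$.

(b) Let $w_0\in\fq$ lie in the sum of the eigenspaces with imaginary eigenvalues, on which $e^{tL_Y}$ is bounded. Fix a small $\delta>0$, and set $\e=\delta/\sqrt\ell$. There is a locally invariant $C^2$ manifold tangent to that subspace, the center manifold \cite{Ca}. On it, variation of constants gives a solution
\[
w(t)=\e\big(e^{tL_Y}w_0+O(\e+\delta^2)\big),\qquad 0\le t\le\ell .
\]
Take $x(0)=1$, and set $y=xe^{-tY}$ and $\xi=(\ad SY)^{-1}\Ad(e^{tY})Sw=O(\e)$. Both $y^{-1}\dot y$ and $\dot\xi$ equal $\Ad(e^{tY})w+O(\e^2)$. So $ye^{-\xi}$ has derivative $O(\e^2)$, and $y=1+O(\e+\delta^2)$. If $m$ is the mean of $\pi(e^{tY})\phi'(e^{tL_Y}w_0)$, it follows that
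\[
\int_0^\ell\pi(x)\phi'(\Omega)\,dt=\delta\sqrt\ell\,\big(m+O(\delta^2)+o(1)\big)\qquad(\ell\to\infty).
\]
Since $\phi$ is very slow and $\delta$ is arbitrary, $m=0$. Again take $w_0=\eta$.
\end{proof}

\begin{lemma}\label{su2}
Let $w_\pm\in V$ have $H_\alpha$-weights $\pm1$. If $P^{X_\alpha}_1(w_++w_-)=0$, then $\|w_+\|=\|w_-\|$. If also $P^{X_\alpha}_{-1}(w_++w_-)=0$, then $w_\pm=0$.
\end{lemma}

\begin{proof}
We can assume that $V$ is the space of binary forms of degree $2k+1$. The weight vectors $x^{k+1}y^k$ and $x^ky^{k+1}$ have equal norms. Their coefficients in the eigenvectors $(x\pm iy)(x^2+y^2)^k$ of $X_\alpha$ form nonzero multiples of $(1,i)$ and $(1,-i)$, in some order.
\end{proof}

\section{The coadjoint orbits of $SO(5)$}\label{s6}

Let $u_1,v_1,u_2,v_2,u_3$ be an orthonormal basis of $\bR^5$. We can take $Z=u_1\wedge v_1+r\,u_2\wedge v_2$ with $0\le r\le1$. The positive roots are $\ve_1$, $\ve_2$, $\gamma=\ve_1+\ve_2$ and $\delta=\ve_1-\ve_2$. The elements $e_1=u_1\wedge u_3$, $e_2=u_2\wedge u_3$ and $e_3=[e_1,e_2]$ form a standard basis of $\so(3)$, with $e_j\in\fm_{\ve_j}$ for $j=1,2$. The center of $\fh$ is spanned by $e_0=\pm v_1\wedge v_2$, and we choose signs so that $X_\gamma=e_3+e_0$ and $X_\delta=e_3-e_0$.

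\begin{proposition}\label{B2}
For the K\"ahler metric on a coadjoint orbit of $SO(5)$, every slow form is closed.
\end{proposition}

\begin{proof}
If $r=1$, the orbit is $\bC P^3$ with the Fubini--Study metric. This is also an orbit of $SU(4)$, so Propositions~\ref{reduce} and \ref{A2} apply. In the other cases we show that $F=0$ on $\fh$.

Let $r=0$, so that $e_2\in\fk$. By Lemma~\ref{round}, $F(e_0,e_3)=0$. Rotation about $e_2$ gives $F(e_0,\fh)=0$, and then $dF=0$ gives $\pi(e_0)F(e_3,e_1)=0$. The element $e^{\pi e_3}e^{\pi e_0}$ of $T$ sends $e_1$ to $-e_1$ and fixes $e_3$. Hence $e^{\pi e_3}$ acts on $F(e_3,e_1)$ by $-1$. This says that $d\phi=f\,dA$ with $f$ odd on the orbit of $SO(3)$, which is a totally geodesic round $S^2$. By Funk's theorem $f=0$.

Now let $0<r<1$. For $Y=sX_\gamma+tX_\delta$, the element $SY$ acts on $\fq=\bR e_1+\bR e_2$ as $me_3$ does, where $m=(1+r)s+(1-r)t$. So
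\[
L_Ye_1=(s-t)e_2,\qquad L_Ye_2=-(s+(1-2r)t)e_1 .
\]
Set $\xi_\pm=e_1\mp ie_2$, so that $[e_3,\xi_\pm]=\pm i\xi_\pm$. Let $\lambda=s+nt$ with $n$ odd. Then
\[
\det L-\lambda^2=-t\,\big(2(n+r)s+(n^2+1-2r)t\big),
\]
and the two linear factors are independent. Lemma~\ref{res}(a) at $(s,t)=(1,0)$ gives $P_\lambda\phi'(\xi_-)=0$. At the other zero, $(s,t)=(n^2+1-2r,\,-2(n+r))$, we have
\[
\lambda=(1+n)(1-n-2r),\qquad m=(n-1)\big((1+r)n-1+3r\big).
\]
These are nonzero if $|n|\ge3$, and $\xi_-$ is not an eigenvector of $L_Y$ when $t\ne0$. So the lemma gives $P_\lambda\phi'(\fq)=0$ for $|n|\ge3$.

Every $Y\in\bR e_1+\bR e_3$ satisfies $SY\in Y+\bR e_0$, so \eqref{hom} applies to it. Thus $\phi'(e_1)\in\pi(e_3+\e e_1)V$ for $\e\ne0$. These operators have constant rank, so $\phi'(e_1)\in\pi(e_3)V$. As $\lambda(e_3)=0$ for $n=-1$, we get $P_\lambda\phi'(\fq)=0$ in that case too. Since
\[
P_\lambda F(X_\delta,\xi_\pm)=i(n\mp1)P_\lambda\phi'(\xi_\pm),
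\]
we conclude that $P_\lambda F(X_\delta,\fq)=0$ for all odd $n$. The same argument applies to $-\lambda$.

For $j=1,2$ the vector $F(X_\delta,e_j)$ has $T$-weights $\pm\delta\pm\ve_j$. Its $H_\delta$-weights are odd, so only odd $n$ occur in it, and thus $P^{X_\gamma}_{\pm1}$ kill it. Its $H_\gamma$-weights are $\pm1$, so it vanishes by Lemma~\ref{su2}. Lemma~\ref{diag} now gives $F(\fk',\fg)=0$ for $\fk'=\ft+\fm_\delta$. On $\fk'$ the map $\phi$ is a cocycle that vanishes on the center, hence a coboundary. After subtracting it, $\phi$ vanishes on $\fk'$ and is $\fk'$-equivariant. But $X_\delta$ rotates $\so(3)$ about $e_3$. So the relation $\phi(Y)\in\pi(Y)V$ spreads from $\bR e_1+\bR e_3$ to all of $\so(3)$. By Lemma~\ref{round}, $F$ vanishes on $\so(3)$, and so on $\fh=\so(3)+\bR X_\delta$.
\end{proof}

\section{The coadjoint orbits of $G_2$}\label{s7}

The short roots are $\pm\ve_j$, where $\ve_1+\ve_2+\ve_3=0$. The long roots $\ve_j-\ve_k$ generate $SU(3)$, and we write $SU(2)_{jk}$ for their root subgroups.

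\begin{proposition}\label{G2}
For the K\"ahler metric on a coadjoint orbit $G_2/K$, every very slow form is closed. If $K\neq T$, every slow form is closed.
\end{proposition}

\begin{proof}
If $K$ has a long root, the orbit is the quadric of oriented planes in $\bR^7$. Its invariant K\"ahler metric is unique up to scale, and so is that of an orbit of $SO(7)$. Then Propositions~\ref{reduce}, \ref{A2} and \ref{B2} apply. In the other cases $F=0$ on $\su(3)$ by Proposition~\ref{A2}. If $K$ has a short root, the highest and lowest weight vectors of the irreducible $K$-summands of $\fm_\bC$ are long root vectors. A tensor product of two irreducible modules is generated by the product of a highest and a lowest weight vector. So $F=0$.

Let $K=T$, and let $\phi$ be very slow. We can assume that $\ve_1,\ve_2,\ve_3$ take the values $a,b,-1$ on $Z$, where $a,b>0$, $a+b=1$ and $a\ne b$. After subtracting $\pi(\cdot)v_0$ for a suitable $T$-fixed $v_0$, we have $\phi=0$ on $\su(3)$. Set $w_j^\pm=\phi(E_{\pm\ve_j})$. If $\alpha$ is long and $\beta\perp\alpha$, then $F(\fm_\alpha,\fm_\beta)=0$ by Lemma~\ref{round} and $T$-equivariance. This says that $SU(2)_\alpha$ fixes $\phi(\fm_\beta)$. Hence for $\fa=\bR X_\alpha+\bR X_\beta$ we can take the vector $v$ of Section~\ref{s5} to be fixed by $SU(2)_\alpha$. Note that if $SY=cY$, then
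\[
L_Y=S^{-1}\circ\ad Y\circ(c-S).
\]

\emph{Two long roots.} Let $Y=X_\alpha$, where $\alpha=\ve_j-\ve_3$ and $j=1$ or $2$. On $\fq$ the operator $\ad Y$ has eigenvalues $\pm i$. It exchanges the two short root lines, and also the two long root lines. On the long plane $L_Y$ is traceless and invertible, since $1+a$, $1+b$ and $|a-b|$ are distinct. On the short plane $L_Y=\ad Y$, since $c$ is the sum of the two eigenvalues of $S$ there. So Lemma~\ref{res}(b) applies to $\eta=\xi+\sigma\xi$, where $\xi=E_{\ve_j}\pm iE_{\ve_3}$ satisfies $[Y,\xi]=-i\xi$. Now $P_1^Y\pi(\eta)v=0$, and the torus $\ker\alpha$ separates $\xi$ from $\sigma\xi$. Therefore
\begin{equation}\label{long}
P_1^Y\phi(\xi)=0=P_1^Y\phi(\sigma\xi).
\end{equation}

Decompose $V$ into irreducible $SU(3)$-modules. By Lemma~\ref{su2}, the components of $w_1^+,w_2^+,w_3^+$ in each summand have equal norms, and similarly for the $w_j^-$. Let $Q$ be the projection onto the complement of the isotypic component of the two-dimensional representation of $SU(2)_{12}$. In each summand the vectors fixed by $SU(2)_{23}$ form at most a line, and an element of $SU(2)_{12}$ carries them onto those fixed by $SU(2)_{13}$. Hence
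\begin{equation}\label{equal}
\|Qw_1^\pm\|=\|Qw_2^\pm\|.
\end{equation}

\emph{A short root.} Let $Y=X_\beta$ with $\beta=-\ve_3$, so that $c=1$. By $\xi\mapsto\xi+\sigma\xi$ we identify $\fq_\bC$ with the sum of the root spaces for the $\beta$-string $\ve_1-\ve_3,\ \ve_1,\ -\ve_2,\ \ve_3-\ve_2$. In a suitable orthonormal basis of root vectors $S=\diag(1+a,a,b,1+b)$ and $\ad Y=iN$, where $N$ is symmetric and tridiagonal, with zero diagonal and off-diagonal entries $\sqrt3,2,\sqrt3$. Using $a+b=1$, one checks that
\begin{equation}\label{eta}
S\eta=N(S-1)\eta\qquad\text{for}\quad\eta=(-\sqrt3\,b,\ 1+a,\ -1-b,\ \sqrt3\,a).
\end{equation}
That is, $L_Y\eta=-i\eta$. The spectrum of $L_Y$ is symmetric about $0$, and $\det L_Y=9ab/(2+ab)$ lies in $(0,1)$. So its eigenvalues are distinct, and Lemma~\ref{res}(b) gives $P_1^Y\phi'(\eta)=0$.

The projection $Q$ commutes with $SU(2)_\beta$ and $T$, and kills $\pi(\fq)v$. Apply it, separate the two weights of $SU(2)_{12}$, and use Lemma~\ref{su2}. We obtain
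\[
(1+a)\|Qw_1^\pm\|=(1+b)\|Qw_2^\mp\|.
\]
Since $a\ne b$, this and \eqref{equal} give $Qw_1^\pm=0$. So $w_1^+$ is killed by $E_{\ve_1-\ve_2}$ as well as by $E_{\ve_2-\ve_3}$, and lies in the summands isomorphic to $\bC^3$. By the equality of norms, so do $w_2^+$ and $w_3^+$. On such a summand $\phi$ gives a diagonal map from $\sum\bC E_{\ve_j}\cong\bC^3$ to $\bC^3$, and \eqref{long} forces its three entries to agree. The same holds for the negative roots. Thus $\phi$ is $SU(3)$-equivariant, and is a form on $S^6=G_2/SU(3)$.

\emph{The six-sphere.} Keep $Y=X_\beta$. We have $P_1^YF(Y,\xi)=-iP_1^Y\phi'((N-1)\xi)$ for $\xi\in\fq_\bC$. This vanishes for $\xi=(S-1)\eta$, because then $(N-1)\xi=\eta$ by \eqref{eta}. It also vanishes for $\xi=(\sqrt3,1,-1,-\sqrt3)\in\ker(N-1)$. The middle parts of these vectors, $(-b(1+a),a(1+b))$ and $(1,-1)$, are independent, and $F(Y,\su(3))=0$. The conjugate eigenvector gives the same conclusion for $P^Y_{-1}$. After rotating by the torus $\ker\beta$ we obtain
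\begin{equation}\label{six}
P^Y_{\pm1}F(Y,\fm_{\ve_1}+\fm_{\ve_2})=0 .
\end{equation}

View $S^6$ in the imaginary octonions, with base point $o$. The space $\bR o+\fm_\beta o$ is the fixed space of $SU(2)_{12}$, so it is closed under the cross product. On its complement $W=(\fm_{\ve_1}+\fm_{\ve_2})o$ the eigenvalues of $Y$ are $\pm i$. Let $c(t)=e^{tY}o$. By \eqref{six}, $\int_0^{2\pi}d\phi(\dot c,w)\,dt=0$ for each $w\in W$. Also $\int_c\phi=0$, since $c$ is the image of a closed geodesic.

Fix $w\neq0$ in $W$, and let $\Sigma$ be the great two-sphere spanned by $c$ and $w$. The invariant three-form vanishes on its span, and $G_2$ is transitive on orthonormal pairs. So $G_2$ can carry any great circle of $\Sigma$ to $c$, and it then carries the pole into $W$. Thus if $d\phi=f\,dA$ on $\Sigma$, the integrals of $f$ over all great circles and all hemispheres vanish. By Funk's theorems $f=0$. Hence $F(X_\beta,\fm_{\ve_1}+\fm_{\ve_2})=0$. By $SU(3)$-equivariance $F$ vanishes on $\fh$, and Proposition~\ref{reduce} finishes the proof.
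\end{proof}

\section{Similarity to a self-adjoint operator}\label{s8}

\begin{theorem}\label{xray}
Let $G/K$ be a coadjoint orbit with no factor $S^2$, equipped with an invariant metric. Assume that the metric is K\"ahler or that $G$ is simply laced. Then every very slow one-form on $G/K$ is exact. If $G_2/T$ is not a factor, every slow one-form is exact.
\end{theorem}

\begin{proof}
Combine Proposition~\ref{reduce} with Propositions~\ref{A2}, \ref{B2} and \ref{G2}. If $G$ is simply laced, every simple $L$ has type $A_2$. Type $G_2$ occurs only as a whole simple factor of $G$. Finally, $G/K$ is simply connected.
\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{main}
Let $G/K$ and its metric be as in Theorem~\ref{xray}. Let $\nabla$ be any metric connection on $G/K$, let $\tau$ be the trace of its torsion, and let $D$ be a Dirac operator for $\nabla$. The following are equivalent.
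\begin{enumerate}
\item[(a)] $\tau$ is exact.
\item[(b)] $D$ is self-adjoint for the measure $e^{-f}d\mathrm{vol}$, for some smooth real function $f$.
\item[(c)] $D$ is similar to a self-adjoint operator.
\item[(d)] $\log\|e^{itD}\|=o(\sqrt t)$ as $t\to\infty$.
\end{enumerate}
If $G_2/T$ is not a factor, then $o(\sqrt t)$ can be replaced by $o(t)$ in {\rm(d)}.
\end{theorem}

\begin{proof}
If $\tau=df$, then $e^{-f/2}De^{f/2}=A$ by \eqref{DA}. So (a) implies (b), and clearly (b) implies (c). If (c) holds, the group $e^{itD}$ is bounded, which gives (d). By Proposition~\ref{growth}, condition (d) makes $\tau$ very slow, and its version with $o(t)$ makes $\tau$ slow. Theorem~\ref{xray} then gives (a).
\end{proof}

For invariant connections no restriction on $G/K$ is needed. The next theorem contains theorem 6.1 of \cite{Rf1}.

\begin{theorem}\label{invariant}
Let $K$ be any closed subgroup of $G$. Give $G/K$ an invariant metric for which $S$ has $q$ distinct eigenvalues, and let $D$ be a Dirac operator for an invariant metric connection. Then
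\[
e^{t|\tau|/(2\sqrt q)}\le\|e^{itD}\|\le e^{t|\tau|/2}\qquad(t\ge0).
\]
In particular, $D$ is similar to a self-adjoint operator only if $\tau=0$, and then it is self-adjoint.
\end{theorem}

\begin{proof}
The eigenspaces of $S$ are orthogonal, so one of them contains a unit vector $Y$ with $\tau(Y)\ge|\tau|/\sqrt q$. Apply Proposition~\ref{growth} to the geodesic $e^{tY}K$, along which $\tau$ is constant.
\end{proof}

The next proposition shows that two-sphere factors must be excluded from Theorem~\ref{main}, even for the spinor bundles of \cite{Rf1}.

\begin{proposition}\label{sphere}
Let $G$ be simply connected, and let $G/K$ be a coadjoint orbit with a factor $S^2$, equipped with an invariant Hermitian structure. There are a character of $K$ and a Hermitian connection for which $\tau$ is not closed and $D$ is similar to a self-adjoint operator.
\end{proposition}

\begin{proof}
First let $G/K$ be the unit sphere, with polar coordinates $\vartheta,\varphi$. Choose the character that gives the spin structure. The Levi--Civita Dirac operator $D_0$ has integer eigenvalues, and its eigenspaces are irreducible for $SU(2)$ \cite[section 9.A]{GVF}. Add $dh\otimes J$ to the connection. If $\gamma$ is the grading, this adds $\frac i2\kappa(dh)(1-\gamma)$ to $D_0$. Conjugation by $e^{ih/2}$ removes the term $\frac i2\kappa(dh)$. So for $h$ a suitable multiple of $\cos^2\vartheta$ we obtain
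\[
D_\e=D_0+\e\,\kappa(\cos\vartheta\,\partial_\varphi),\qquad \tau=-2\e\cos\vartheta\sin^2\vartheta\,d\varphi .
\]

For small $\e\neq0$ the operator $e^{2\pi iD_\e}$ is close to $1$ in norm. Hence $\Lambda=(2\pi i)^{-1}\log e^{2\pi iD_\e}$ has norm less than $\frac12$, and it commutes with $D_\e$ and with rotations about the axis. The group $e^{it(D_\e-\Lambda)}$ is periodic. Average the inner product over this group and over these rotations. For the resulting equivalent inner product, the Hilbert space is the orthogonal sum of the joint eigenspaces $\mathcal H_{k,m}$, where $k\in\bZ$ and $m$ is the angular momentum. The projections onto them are norm-continuous in $\e$, so $\dim\mathcal H_{k,m}\le1$. On $\mathcal H_{k,m}$ the operator $D_\e$ is a scalar at distance less than $\frac12$ from $k$.

For fixed $m$, in terms of the Pauli matrices, $D_\e$ is unitarily equivalent to
\[
-i\sigma_1\partial_\vartheta+\Big(\frac m{\sin\vartheta}-i\e\sin\vartheta\cos\vartheta\Big)\sigma_2 .
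\]
This commutes with the antilinear map $\psi(\vartheta)\mapsto\sigma_1\overline{\psi(\pi-\vartheta)}$. So its spectrum is invariant under conjugation, and all of the above scalars are real. Thus $D_\e$ is self-adjoint for the new inner product. Since $\gamma$ anticommutes with $D_\e$, we can average over $\gamma$ as well, and so make $\gamma$ self-adjoint too.

In general the orbit is a Riemannian product $S^2\times N$. On $N$ use the canonical connection, whose Dirac operator $D'$ is self-adjoint \cite[section 6]{Rf1}. Then $D_\e\otimes1+\gamma\otimes D'$ is self-adjoint for the product inner product.
\end{proof}

Finally we show that the assumption on the metric in Theorem~\ref{xray} cannot simply be removed.

\begin{proposition}\label{cp3}
On the orbit $\bC P^3=SO(5)/U(2)$ there are invariant metrics, arbitrarily close to the K\"ahler metric, for which some non-closed one-form has bounded $I(\ell)$.
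\end{proposition}

\begin{proof}
Use the notation of Section~\ref{s6} with $r=1$. Let $S$ be $1$ on $\fp=\fm_{\ve_1}+\fm_{\ve_2}$ and $2/(1+\e)$ on $\fm_\gamma$, with $0<|\e|<1$. Let $V=\fg_\bC$, and let $\phi$ be $\ad Z$ on $\fm_\gamma$ and $0$ on $\fk+\fp$. It is not closed, since it is nonzero and $\fp$ generates $\fg$.

The orbit of $SO(3)$ is totally geodesic, and every geodesic has a translate in it. Its geodesics through the base point are $e^{tM}e^{t\e M_3e_3}K$ with $M\in\so(3)$. Along these the integrand is $(1+\e)M_3\,\pi(e^{tM}e^{t\e M_3e_3})\phi(e_3)$. The vector $\phi(e_3)$ has $e_3$-weights $\pm1$. So the frequencies of the integrand are $m|M|\pm\e M_3$ with $m\in\{0,\pm1\}$. Their absolute values are at least $\min(|\e|,1-|\e|)\,|M_3|$. Hence the integrals are uniformly bounded.
\end{proof}

We do not know whether Theorem~\ref{main} itself fails for these metrics. Nor do we know whether $o(\sqrt t)$ can be replaced by $o(t)$ for $G_2/T$.

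\end{document}
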